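\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NE}{\mathrm{NE}}

\begin{document}
\title{Aspirations and the Fragility of Rationality:\\ A Short Proof of a Theorem of He and Libgober}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent He and Libgober give conditions under which a correctly specified society can be invaded by misspecified learners, but not by agents with a fixed belief. I give a short proof. The invader understands the strategy profile she currently faces and expects a fixed \emph{aspiration level} from every other profile. Her model fits the data exactly, so the proof needs no perturbation argument, no Stackelberg identifiability, and no uniqueness assumptions. It also closes a gap in the original argument. The half of the theorem about fixed beliefs is proved under conditions that the original proof uses implicitly and that follow from the hypotheses of the other half. Two examples show that this half is false without them.
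\end{abstract}

\section{Introduction}

An agent with a wrong model of a game may outperform an agent with the right one, because her mistake commits her to behavior that opponents accommodate. When the game varies, so does the best commitment. Can a mistake that responds to data then succeed where every fixed mistake fails? The main theorem of \citet{HL23} (their Theorem 1; henceforth HL) says that it can. Part 1 gives a geometric condition under which no fixed belief invades a correctly specified society. Part 2 gives conditions under which some misspecified learner does.

The message of this note is that the theorem follows from the most basic property of Kullback--Leibler (KL) divergence: it vanishes exactly when two distributions agree. One never has to compare two inexact fits.

\subsection{Inference and Aspirations}

HL's invader believes that her opponent's strategy is irrelevant. To control her inferences, they perturb her model so that KL divergence has no ties, keep the perturbation small enough to preserve certain strict inequalities, and then exclude each wrong belief using an identifiability condition and two uniqueness assumptions.

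I use a different invader. Each parameter of her model is correct about one profile in one situation, and predicts a fixed aspiration level at all other profiles. Whatever is being played, exactly one parameter fits the data. Under that parameter, she is content if and only if her actual payoff meets her aspiration. If the aspiration lies just below the best payoff obtainable against a rational opponent, that payoff is her only equilibrium payoff.

For Part 1, I keep HL's idea of separating the Nash payoffs from the mutants' payoffs, and write the separating weights down directly. The main simplification is in Part 2.

\subsection{Scope of the Result}

Part 2 is proved as HL state it, and in fact under weaker hypotheses. Part 1 cannot be proved exactly as printed, because it is false in two cases: when residents cannot identify the situation, and when a certain convex hull is not closed, which requires infinitely many strategies. I give a counterexample for each case, and prove Part 1 under the conditions that HL's argument relies on. Neither case arises under the hypotheses of Part 2. So the joint conclusion, that learning is necessary and sufficient for invasion in the environments HL describe, holds with no added assumption.

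\section{Environment and Stability Concept}

The framework is HL's, specialized to the case their theorem concerns: matching is uniform ($\lambda=0$) and mutants have population share zero.

\subsection{Objective Primitives and Models}

A symmetric two-player game has a metrizable strategy space $\A$, and is played in one of finitely many \emph{situations} $G\in\G$. In situation $G$, an agent who plays $a$ against $c$ receives a consequence $y\in\mathbb{Y}$ with distribution $F^\bullet(a,c,G)$, and has utility $\pi(y)$. Write $U_G(a,c)\in\mathbb{R}$ for her expected utility. I call the $F^\bullet(a,c,G)$ the \emph{objective distributions}. All distributions have densities or probability mass functions.

A \emph{parameter} is a map $F:\A^2\to\Delta(\mathbb{Y})$, and a \emph{model} is a metrizable set of parameters. A \emph{singleton} model has one parameter. The residents (group $A$) hold the correctly specified model $\Theta_A=\Theta^\bullet:=\{F^\bullet(\cdot,\cdot,G):G\in\G\}$. The mutants (group $B$) hold some model $\Theta_B$.

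\subsection{Equilibrium Zeitgeists and Fragility}

Everyone meets a resident with probability one, so only those matches generate data and fitness.

\begin{defn}
An \emph{equilibrium zeitgeist} (EZ) specifies, for each situation $G$ and all $g,g'\in\{A,B\}$, a belief $\mu_g\in\Delta(\Theta_g)$ and a strategy $a_{gg'}\in\A$ such that:
\begin{enumerate}
\item $a_{gg'}$ maximizes subjective expected utility against $a_{g'g}$ under $\mu_g$;
\item $\mu_g$ is supported on the parameters $F\in\Theta_g$ that minimize
\[
D_{KL}\big(F^\bullet(a_{gA},a_{Ag},G)\,\big\|\,F(a_{gA},a_{Ag})\big).
\]
\end{enumerate}
\end{defn}

Beliefs and strategies depend on $G$, and the conditions apply to each $G$ separately. Given $q\in\Delta(\G)$, the \emph{fitness} of group $g$ is $\sum_G q_G\,U_G(a_{gA},a_{Ag})$. I call $(a_{BA},a_{AB})$ the \emph{cross profile}.

\begin{defn}
$\Theta^\bullet$ is \emph{evolutionarily fragile} against $\Theta_B$ if an EZ exists and the mutants have strictly higher fitness than the residents in every EZ.
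\end{defn}

\begin{defn}
\emph{Situation identifiability} holds if $F^\bullet(z,G)\neq F^\bullet(z,H)$ for all profiles $z\in\A^2$ and all situations $G\ne H$.
\end{defn}

\subsection{Exact Fit}\label{sec:fit}

KL divergence is nonnegative, and is zero only for equal distributions. Hence, \emph{if some parameter predicts a group's data exactly, the minimizers are precisely the parameters that do so.} Let
\[
R_G:=\{(a,c)\in\A^2: c\text{ is an objective best response to }a\text{ in }G\}.
\]
The true parameter fits exactly, so residents may always believe it. Under situation identifiability they must. In that case, in every EZ and every $G$, residents play a symmetric Nash equilibrium among themselves and the cross profile lies in $R_G$.

\section{Aspirations and the Learning Channel}

\subsection{An Illustration}

In all examples, a table entry $x$ means that the row player wins a prize worth $10$ with probability $x/10$, and otherwise gets $0$. An example \emph{has a signal} if the consequence also includes an independent, payoff-irrelevant coin toss with bias $1/3$ in $G_1$ and $2/3$ in $G_2$.

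\begin{example}\label{ex:ties}
There are two equally likely situations, with a signal.
\[
\begin{array}{c|ccc}
G_1&e&f&h\\\hline e&0&0&1\\ f&0&1&0\\ h&2&0&0
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
G_2&e&f&h\\\hline e&3&0&1\\ f&3&1&0\\ h&0&0&0
\end{array}
\]
The best symmetric Nash payoffs are $1$ and $3$, so residents can have fitness $2$. If ties are broken against the leader, the best commitments are $h$ in $G_1$ and $f$ in $G_2$. They pay $2$ and $1$, for a fitness of only $1.5$.

Now consider a mutant who evaluates her current profile correctly, and expects every deviation to pay $1.5$ in $G_1$ and $2.5$ in $G_2$. Among the profiles where the resident best responds, she is content only at $(h,e)$ in $G_1$ and at $(e,e)$ in $G_2$. Her fitness is $2.5$, so she invades.
\end{example}

\subsection{The Theorem}

Let $v_G^{\NE}$ be the highest symmetric Nash payoff in $G$; as in HL, it is taken to be attained. Let $\bar v_G$ be the Stackelberg payoff with ties broken against the leader. For finite $\A$, let
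\[
w_G:=\max_{z\in R_G}U_G(z)
\]
be the Stackelberg payoff with ties broken in her favor. Nash and Stackelberg profiles lie in $R_G$, so $w_G\ge v_G^{\NE}$ and $w_G\ge\bar v_G$.

For a correspondence $b:\A\rightrightarrows\A$, let $R_G^b:=\{(a,c)\in R_G:a\in b(c)\}$. Let $v_G^b$ be the infimum of $U_G$ over $R_G^b$, with $v_G^b:=-\infty$ if $R_G^b$ is empty. Let $\V\subseteq\mathbb{R}^{\G}$ be the convex hull of those vectors $v^b=(v^b_G)_{G\in\G}$ whose coordinates are all finite.\footnote{A convex combination that puts weight on any other $v^b$ cannot dominate $v^{\NE}$, so nothing is lost. The proof only uses correspondences induced by singleton models, and $\V$ may be restricted to these.} Vectors are compared coordinate by coordinate.

\begin{thm}\label{thm:main}
Suppose $\lambda=0$, $\G$ is finite, and each situation has a symmetric Nash equilibrium.
\begin{enumerate}
\item Suppose $\V$ is bounded above and its closure contains no $u\ge v^{\NE}$. Then there is a full-support $q$ under which $\Theta^\bullet$ is not evolutionarily fragile against any singleton model whose best-response correspondence $b$ has $R_G^b\neq\emptyset$ for all $G$. Under situation identifiability, the conclusion holds for every singleton model.
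\item Suppose $\A$ is finite and situation identifiability holds. Then there is a finite model $\hat\Theta$ for which an EZ exists, and whose adherents earn $w_G$ in each situation $G$ in every EZ. If $v_G^{\NE}<w_G$ for some $G$, and in particular if $v_G^{\NE}<\bar v_G$ for some $G$, then $\Theta^\bullet$ is evolutionarily fragile against $\hat\Theta$ under every full-support $q$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:proof}. It uses nothing beyond Section \ref{sec:fit}.

HL's Part 2 assumes $v_G^{\NE}<\bar v_G$ for some $G$, finitely many strategies, and situation identifiability. It also assumes that each situation has a unique Stackelberg strategy, and that this strategy has a unique best response in every situation. Finally, it assumes \emph{Stackelberg identifiability}: when met by a best response, the Stackelberg strategy of $G$ generates a different distribution in $G$ than in any other situation. Theorem \ref{thm:main} drops these last three assumptions.

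The change of invader also repairs the argument. HL's mutants earn $\bar v_G$ in each situation, and their proof concludes that this beats the residents. That step needs $\bar v_G\ge v_G^{\NE}$ for \emph{all} $G$. Example \ref{ex:ties} satisfies every hypothesis of their Part 2, yet has $\bar v=(2,1)$ and $v^{\NE}=(1,3)$. The inequality $w_G\ge v_G^{\NE}$, in contrast, always holds.

The condition in Part 2 is sharp. Suppose $w_G=v_G^{\NE}$ for all $G$, and take any EZ with any mutant model. Letting residents play their best symmetric Nash equilibria among themselves gives another EZ. There they earn $w_G$ and the mutants earn at most $w_G$, so no model invades.

\subsection{The Role of the Conditions in Part 1}

HL's Part 1 assumes only that $\V$ contains no $u\ge v^{\NE}$, and its conclusion covers every singleton model. Their proof uses three further claims: the set of vectors lying below $\V$ is closed; the $v_G^b$ are bounded above; and no EZ exists when some $R_G^b$ is empty. Whenever these claims hold, Theorem \ref{thm:main} delivers their conclusion. The first two are automatic for finite $\A$, since $\V$ is then a polytope. The third follows from situation identifiability, which HL introduce before their theorem but list as a hypothesis only in Part 2.

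The next two examples satisfy all the printed hypotheses of Part 1, including the uniqueness assumptions. In both, \emph{every} full-support $q$ admits a singleton invader. Appendix \ref{app:ex} has the verifications.

\begin{example}[No situation identifiability]\label{ex:ident}
There is no signal. Payoffs are as follows, with $\theta=3$ in $G_1$ and $\theta=5$ in $G_2$.
\[
\begin{array}{c|ccc}
&e&f&h\\\hline e&2&0&8\\ f&0&\theta&0\\ h&0&4&0
\end{array}
\]
\end{example}

\begin{example}[Convex hull not closed]\label{ex:closed}
Add a signal to Example \ref{ex:ident}, so that situation identifiability holds, and add strategies $k=1,2,\ldots$. Set $U_G(h,k)=1$ in both situations and $U_{G_1}(k,h)=2-1/k$. Set $U_{G_2}(1,h)=7$, and $U_{G_2}(k,h)=6$ for $k\geq2$. All other new entries are $0$.
\end{example}

\section{Related Literature}

The framework and the theorem are due to \citet{HL23}. So are the two guiding ideas: separate the Nash payoffs from the payoffs of fixed best responses, and use inference to tailor a commitment to each situation. The journal version \citep{HL25} defines stability through small positive mutant shares, and its introduction describes the same invader as HL's. I have not examined its proofs, and my comparisons and counterexamples concern the 2023 text only. I know of no other proof of the theorem.

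Inference by KL minimization follows \citet{EP16}, and \citet{FL23} study the selection of misspecified models in decision problems. The commitment value of distorted preferences is a theme of \citet{DEY07} and \citet{HSS07}. The distinction between favorable and unfavorable tie-breaking for a leader is standard; see \citet{vSZ10}.

The ingredients of my proof are also familiar. The invader satisfices in the sense of \citet{Simon55}, and \citet{KMRV98} use aspirations to select outcomes in games. Her beliefs are right on the path of play and wrong off it, as in self-confirming equilibrium \citep{FL93}. The weights in Part 1 come from the nearest-point proof of the separation theorem, which is also the device behind \citet{Blackwell56} and the regret matching of \citet{HM00}. What I add is the encoding of satisficing as a finite model that always fits exactly, together with the three examples.

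\section{Concluding Discussion}

A model that can explain any rational play exactly is free to use its off-path predictions for equilibrium selection. This observation reduces the invasion result to comparing a payoff with a threshold. The simplicity has a price. The model $\hat\Theta$ has up to $|\G|\,|\A|^2$ parameters, whereas HL's has $|\G|$, and it does not have their interpretation as an illusion of control. Neither feature is part of the theorem, but both may matter when asking which biases are likely to arise.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

\textit{Part 1:} Write $v=v^{\NE}$. If $\V$ is empty, take any full-support $q$. Otherwise let $u^*$ minimize $\|(v-u)^+\|^2$ over the closure of $\V$, where $^+$ is the coordinatewise positive part. A minimizer exists because $\V$ is bounded above, which makes the sublevel sets compact. By hypothesis, the shortfall $s:=(v-u^*)^+$ is nonzero. The objective has gradient $-2s$ at $u^*$, so the first-order condition gives
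\[
s\cdot(u-v)\le s\cdot(u^*-v)=-\|s\|^2\qquad\text{for all }u\in\V.
\]
Let $q$ be proportional to $s+\varepsilon(1,\ldots,1)$. As $\V$ is bounded above, for small $\varepsilon>0$ this full-support distribution satisfies $q\cdot u<q\cdot v$ for all $u\in\V$.

Suppose $\Theta^\bullet$ is fragile against a singleton model with best-response correspondence $b$, and fix an EZ. Each $R_G^b$ is nonempty, either by assumption or, under situation identifiability, because it contains the cross profile. In each $G$, keep $a_{BB}$, give residents the true belief and their best symmetric Nash equilibrium, and let the cross profile be any $z_G\in R_G^b$. The mutants' belief cannot change, so this is again an EZ. Fragility gives $\sum_Gq_GU_G(z_G)>q\cdot v$. Taking infima over the $z_G$ shows that $v^b$ is finite and $q\cdot v^b\ge q\cdot v$, contradicting the choice of $q$.

\medskip
\noindent\textit{Part 2:} Call $G$ \emph{flat} if every profile in $R_G$ pays $w_G$. For flat $G$, put the true parameter $F^\bullet(\cdot,\cdot,G)$ in $\hat\Theta$. For any other $G$, choose an aspiration $t_G<w_G$ that exceeds all payoffs on $R_G$ other than $w_G$, and is not one of the finitely many numbers $U_H(z)$, $H\in\G$, $z\in\A^2$. Mix the objective distributions at a best and a worst profile of $R_G$ to get a distribution $D_G$ with expected utility $t_G$. Then $D_G$ is not an objective distribution. For each $z\in R_G$, put in $\hat\Theta$ the parameter
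\[
F_{G,z}(z'):=\begin{cases}F^\bullet(z,G)&\text{if }z'=z,\\ D_G&\text{if }z'\ne z.\end{cases}
\]

\emph{Beliefs.} Let $z=(a,c)\in R_G$ be the cross profile in $G$. A parameter built for situation $H$ predicts either $D_H$ or $F^\bullet(z,H)$ at $z$. By situation identifiability, exactly one parameter therefore predicts $F^\bullet(z,G)$: the true parameter if $G$ is flat, and $F_{G,z}$ otherwise. This parameter is the mutants' belief.

\emph{Payoffs.} In any EZ, the cross profile $z=(a,c)$ lies in $R_G$ by Section \ref{sec:fit}. If $G$ is flat, it pays $w_G$. If not, then $|\A|\ge2$, and against $c$ the mutants value $a$ at $U_G(z)$ and every other strategy at $t_G$. So $a$ is optimal if and only if $U_G(z)\ge t_G$, that is, if and only if $U_G(z)=w_G$.

\emph{Existence.} Let residents believe the truth and play a symmetric Nash strategy among themselves. If $G$ is flat, let that strategy be played in all matches. Otherwise, let the cross profile be any $(a,c)\in R_G$ that pays $w_G$, and let $a_{BB}$ be any $x\ne c$. Mutants value every strategy at $t_G$ against $x$, so $x$ is a best response to itself. With the beliefs above, this is an EZ.

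Residents earn at most $v_G^{\NE}\le w_G$ in every EZ. The mutants' fitness advantage is thus at least $\sum_Gq_G(w_G-v_G^{\NE})$, which is positive if $q$ has full support and $w_G>v_G^{\NE}$ for some $G$. \qed

\section{Details Behind Examples \ref{ex:ident} and \ref{ex:closed}}\label{app:ex}

This appendix is not needed for Theorem \ref{thm:main}.

\emph{The hypotheses.} In Example \ref{ex:ident},
\[
R_{G_1}=\{(e,e),(f,h),(h,e)\},\qquad R_{G_2}=\{(e,e),(f,f),(h,e)\},
\]
with payoffs $2,0,0$ and $2,5,0$ respectively. Example \ref{ex:closed} adds the profiles $(k,h)$ to both sets. In both examples, best responses are unique and $v^{\NE}=(2,5)$. The Stackelberg strategy is also unique: it is $e$ in $G_1$, and in $G_2$ it is $f$ in the first example and $k=1$ in the second.

Every profile in $R_{G_1}$ other than $(e,e)$ pays less than $2$. So $v^b_{G_1}\le2$ for all $b$. Equality requires $e\in b(e)$, which forces $v^b_{G_2}\le2$. A point of $\V$ with first coordinate at least $2$ therefore has second coordinate at most $2$, and no point of $\V$ dominates $(2,5)$.

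\emph{Invasion in Example \ref{ex:ident}.} Take the singleton model with prize probability $2/3$ at $(f,e)$, $(f,f)$ and $(e,h)$, and $1/3$ elsewhere. The cross profile of an EZ must be one of these three. Under no resident belief is $e$ a best response to $f$, or $h$ a best response to $e$. So the cross profile is $(f,f)$, and mutants earn $3$ in $G_1$ and $5$ in $G_2$.

Among themselves, residents never play $h$, which is not a best response to itself under any belief. They cannot play $f$ in $G_1$, since the data would reveal $G_1$, where $h$ is better. So they earn $2$ in $G_1$ and at most $5$ in $G_2$, and the mutants' advantage is at least $q_{G_1}>0$.

An EZ exists. In both situations, let $a_{AA}=e$, let $f$ be played in all other matches, and let residents believe in $G_2$. This belief fits exactly, because the two situations agree at $(e,e)$.

\emph{Invasion in Example \ref{ex:closed}.} Given a full-support $q$, pick $k>q_{G_1}/q_{G_2}$. Take the singleton model with a fair coin and with prize probability $2/3$ for own strategy $k$ and $1/3$ otherwise. Mutants always play $k$. Residents identify the situation and reply with $h$. Together with any symmetric Nash play among residents this is an EZ, and all EZs have this form. Mutants earn at least $(2-1/k,\,6)$ and residents at most $(2,5)$. The mutants' advantage is at least $q_{G_2}-q_{G_1}/k>0$.

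\end{document}
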